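\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable Menus of Public Goods with Unequal Costs\\
and Domination in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A menu of public goods is stable if every good on it has enough users
to cover its cost and no other good is wanted by many more agents than
its cost requires.  Fish, Gonczarowski and Hart asked how large the
ratio between these two thresholds must be for a stable menu to always
exist.  They assume equal costs, and the best published lower bound is
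about $8/3$.

We show that when costs may differ, no constant ratio suffices.  This
holds with only two different costs, and costs within a factor of
$\lambda$ already force a ratio of at least $\lambda+1$.  The proof
combines cyclic elections with digraphs of large girth in which every
small set has a common in-neighbor.  In contrast, a fixed-point argument
shows that a ratio of $2$ suffices for lotteries over menus, for
arbitrary costs, when an agent counts against a lottery only if she
objects to the outcome at least half of the time.  We do not settle the
question for deterministic menus with equal costs.
\end{abstract}

\section{Introduction}

An {\em instance} consists of $n$ agents and a set $G$ of $g$ public
goods.  Each agent has a {\em list}, which is a strict ranking of the
goods that she finds acceptable.  Each good $j$ has a positive integer
{\em quota} $t_j$, the number of users needed to cover its cost.  There
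is no limit on the number of users of a good.  A {\em menu} is a set
$O\subseteq G$, and each agent uses the first good of $O$ on her list,
if there is one.

We write $j\succ_v O$ if agent $v$ lists $j$ and ranks it strictly above
every good of $O$ that she lists.  (In particular, this fails when $j\in
O$.)  The {\em demand} for $j$ is
\[
d(j,O):=\bigl|\{v : j\succ_v O\setminus\{j\}\}\bigr|.
\]
For $j\in O$, this is the number of users of $j$.  For $j\notin O$, it
is the number of agents who would move to $j$ if it were added.

\begin{definition}
A menu $O$ is {\em feasible} if $d(j,O)\geq t_j$ for all $j\in O$.  For
$\rho\geq 1$, it is {\em $\rho$-stable} if it is feasible and
$d(j,O)<\rho\, t_j$ for all $j\notin O$.
\end{definition}

\paragraph{Equal Costs.}
Stable menus were introduced by \cite{FGH25} for the case in which all
goods have the same quota $t$.  Their {\em $(t,u)$-stable} menus are our
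$\frac ut$-stable menus.  They found the exact threshold for a small
number of goods.

\begin{theorem}[\cite{FGH25}]\label{thm:fgh}
Let $3\leq g\leq 6$ and $t\geq 2$.  Every instance with $g$ goods, all
of quota $t$, has a $(t,u)$-stable menu if and only if $u-1\geq 2(t-1)$.
\end{theorem}

For $g\geq 7$, they showed that the ratio $\frac{u-1}{t-1}$ may need to
be about $23/11$ and that a ratio linear in $g$ suffices.  They left the
gap between constant and linear as their main open question.
Subsequently, \cite{Fish26} reported a lower bound of about $8/3$ and an
upper bound of about $g/2+\log_2(g+1)$.

\paragraph{Unequal Costs.}
The same question arises when goods have different quotas, which is the
usual assumption in matching theory.  Indeed, the $1$-stable menus are
the stable matchings in the college admissions problem with lower quotas
\cite{BFIM10} when there are no upper quotas (see \cite{BH20}).

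\begin{question}\label{q:main}
Is there a constant $\rho$ such that every instance has a $\rho$-stable
menu?
\end{question}

Work on committee elections gives a reason to expect a positive answer.
Suppose that the menu only has to be affordable for the population as a
whole, so that an agent can pay for a good that she does not use.  Then
a constant ratio suffices, whatever the costs are.  The following
statement is the theorem of \cite{JMW20} with budget $n$, restricted to
deviations by a single good.

\begin{theorem}[\cite{JMW20}]\label{thm:jmw}
Every instance has a menu $O$ such that $\sum_{j\in O}t_j\leq n$ and
$d(j,O)<32\,t_j$ for all $j\notin O$.
\end{theorem}

We know of no earlier lower bound for Question \ref{q:main} beyond those
for equal costs.  Our main result is that the answer is negative.  Thus,
Theorem \ref{thm:jmw} fails for every constant once each good must be
paid for by its own users.

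\begin{theorem}\label{thm:main}
For every $\rho\geq 1$, there is an instance with no $\rho$-stable menu.
It can be chosen to have complete lists, only two distinct quotas, and
at most $\exp\exp\exp(O(\rho^2))$ goods.
\end{theorem}

We can also say how the ratio depends on the costs.  The {\em spread} of
an instance is its largest quota divided by its smallest quota.  Let
$\rho^*(\lambda)\in[1,\infty]$ be the infimum of all $\rho$ such that
every instance of spread at most $\lambda$ has a $\rho$-stable menu.

\begin{theorem}\label{thm:spread}
For every $\lambda\geq 1$, we have
$\lambda+1\leq\rho^*(\lambda)\leq\lambda\cdot\rho^*(1)$.
\end{theorem}

We emphasize that these theorems do not answer the original question of
\cite{FGH25}: we do not know whether $\rho^*(1)$ is finite.  If it is,
then Theorem \ref{thm:spread} determines $\rho^*(\lambda)$ up to a
constant factor.

\paragraph{Lotteries.}
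In committee elections, stability is easier to achieve with a random
outcome \cite{CJMW20}.  We show that this is also true for menus, even
though every outcome of the lottery is required to be feasible.

\begin{theorem}\label{thm:lottery}
For every instance and every $p\in(0,1]$, there is a probability
distribution $\mu$ on feasible menus such that, for every good $j$,
\[
\Bigl|\bigl\{v : \Pr_{O\sim\mu}[\,j\succ_v O\,]\geq p\bigr\}\Bigr|
\leq\frac{t_j-1}{p}.
\]
\end{theorem}

For $p=\frac12$, the bound is $2(t_j-1)$.  In this sense, the ratio in
Theorem \ref{thm:fgh} remains sufficient for any number of goods and any
costs.

\paragraph{Connecting Menus, Elections and Domination.}
The instance in Theorem \ref{thm:main} has expensive goods, called {\em
projects}, and cheap goods, called {\em guards}.  Adding a project to
the menu makes its guard infeasible.  This frees a small group of agents,
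who then choose among the projects according to cyclic preferences.  If
$i$ projects compete for such a group, then a well-placed newcomer can
still attract a $\frac1{i+1}$-fraction of it.

Suppose that $k$ projects are added one at a time, and that each can
only compete for groups freed before it.  Then no project competes for
the last group, at most one competes for the group before it, and so on.
A single newcomer therefore attracts the equivalent of
$1+\frac12+\dots+\frac1k$ groups, which is unbounded.

A menu, however, is not chosen in any order.  Nor can we impose a linear
order on the projects, since no newcomer could follow the last one.
Instead, we place the projects on the vertices of a digraph that has no
short directed cycle and in which every small set has a common
in-neighbor.  The first property orders the projects of any menu that we
need to consider, and the second supplies the newcomer.

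Section \ref{sec:tools} presents the two ingredients, and Section
\ref{sec:lower} contains the proofs of Theorems \ref{thm:main} and
\ref{thm:spread}.  We prove Theorem \ref{thm:lottery} in Section
\ref{sec:lottery} and return to equal costs in Section \ref{sec:equal}.
The only external result used in the proofs is Kakutani's fixed-point
theorem.

\section{Digraphs and Cyclic Elections}\label{sec:tools}

Throughout this section, $m\geq 2$ is an integer and $K:=m(m+1)$.

\subsection{Common In-Neighbors and Large Girth}

We use $N^+(x)$ for the out-neighborhood of a vertex $x$.  We call $x$ a
{\em common in-neighbor} of a set $Y$ if $Y\subseteq N^+(x)$.  The
existence of the digraphs in the next lemma is due to \cite{AHLNVW15}.
We include a direct proof in order to bound their size.  The device of
taking unions and adding a new point also appears in the construction of
poset tournaments with large domination number (see \cite{CKLST18} and
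\cite[Section 4.1]{CW26}).

\begin{lemma}\label{lem:digraph}
There is a digraph $D$ with at most $2^{(m+1)m^{m+1}}$ vertices such
that
\begin{itemize}
\item[(i)] $D$ has no loop and no directed cycle of length at most $m$,
  and
\item[(ii)] every set of at most $m$ vertices has a common in-neighbor.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be a set of size $m^{m+1}$.  A vertex $x$ is a sequence
$(A_0(x),\ldots,A_m(x))$ of subsets of $\Omega$ such that $|A_0(x)|=1$
and
\[
|A_i(x)|\leq m^i \quad\text{and}\quad A_0(x)\cap A_i(x)=\emptyset
\qquad\text{for } 1\leq i\leq m.
\]
The bound on the number of vertices follows.  There is an arc from $x$
to $y$ if $A_{i-1}(y)\subseteq A_i(x)$ for all $1\leq i\leq m$.

Consider a directed walk $x_0,x_1,\ldots,x_\ell$ with $1\leq\ell\leq m$.
We have
\[
A_0(x_\ell)\subseteq A_1(x_{\ell-1})\subseteq\dots\subseteq A_\ell(x_0).
\]
Since $A_0(x_0)$ is nonempty and disjoint from $A_\ell(x_0)$, it follows
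that $x_\ell\neq x_0$.  This proves (i).

Now let $Y$ be a set of at most $m$ vertices.  For $1\leq i\leq m$, set
$A_i:=\bigcup_{y\in Y}A_{i-1}(y)$, so that $|A_i|\leq m^i$.  Since
$\sum_{i=1}^m m^i<|\Omega|$, there is a singleton $A_0\subseteq\Omega$
disjoint from all of these sets.  The vertex $(A_0,\ldots,A_m)$ is a
common in-neighbor of $Y$.
\end{proof}

\subsection{Circles}

For $i,a\in\Z_K$, let $\delta(i,a)\in\{0,\ldots,K-1\}$ be the residue of
$a-i$ modulo $K$.

\begin{definition}
Suppose that each good in a set $S$ is given a {\em position} in $\Z_K$.
A {\em circle} on $S$ is a group of $K$ agents indexed by $\Z_K$.  Agent
$i$ ranks the goods of $S$ in increasing order of $\delta(i,a)$, where
$a$ is the position of the good.  Goods with the same position are
ranked in an arbitrary fixed order.
\end{definition}

Circles are the cyclic elections used in lower bounds for undominated
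committees \cite{ELS15,CLRVW25}.  The next lemma is the standard
largest-gap argument for them.

\begin{lemma}\label{lem:circle}
Let $0\leq k\leq m$ and let $X\subseteq\Z_K$ satisfy $|X|\leq k$.  There
is a position $a\in\Z_K$ such that at least $\frac{K}{k+1}$ indices $i$
satisfy $\delta(i,a)<\delta(i,b)$ for all $b\in X$.
\end{lemma}

\begin{proof}
If $X$ is empty, then any position works.  Otherwise, $X$ cuts the cycle
$\Z_K$ into at most $k$ arcs.  So there are $c\in X$ and an integer $L$
with $K/k\leq L\leq K$ such that none of $c+1,\ldots,c+L-1$ belongs to
$X$.  Set $a:=c+L-1$.  Starting from any of these $L-1$ indices and
counting upwards, we reach $a$ before we reach $X$.  Finally,
$L-1\geq\frac Kk-1\geq\frac K{k+1}$, because $K\geq k(k+1)$.
\end{proof}

\section{Lower Bounds for Stable Menus}\label{sec:lower}

Both of our lower bounds follow from the next theorem.

\begin{theorem}\label{thm:general}
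Let $s,q,R$ be integers with $2\leq s\leq q$ and $R\geq 1$.  Set
$m:=\lceil e^{Rq}\rceil$ and $K:=m(m+1)$.  There is an instance whose
goods are {\em guards} of quota $sK$ and {\em projects} of quota $qK$,
such that for every feasible menu $O$, either
\begin{itemize}
\item[(a)] some guard outside $O$ has demand at least $(s+q-3)K$, or
\item[(b)] some project outside $O$ has demand at least $RqK$.
\end{itemize}
The number of goods is at most $\exp(m^{O(m)})$.
\end{theorem}

\subsection{The Construction}

Let $D$ be the digraph from Lemma \ref{lem:digraph}, and let $*$ be a
symbol that is not a vertex of $D$.  There is one project for each
triple $P=(x_P,Z_P,\pi_P)$ with
\[
x_P\in V(D),\qquad Z_P\subseteq N^+(x_P),\qquad |Z_P|\leq m,\qquad
\pi_P:Z_P\cup\{*\}\to\Z_K.
\]
We call $x_P$ the {\em site} of $P$.  Each project $P$ has its own guard
$c_P$.  The number of goods is at most
$2(|V(D)|+1)^{m+1}K^{m+1}=\exp(m^{O(m)})$.

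There are four kinds of agents.
\begin{itemize}
\item The {\em base} consists of $m$ circles on the set of all projects.
  In each of them, project $Q$ has position $\pi_Q(*)$.  These agents
  list no guard.

\item For each project $P$, there is a circle $B_P$ on the set of
  projects $Q$ with $x_P\in Z_Q$.  In this circle, $Q$ has position
  $\pi_Q(x_P)$.  Each agent of $B_P$ also lists the guard $c_P$, which
  she ranks first.

\item For each project $P$, there are $(q-2)K$ {\em defectors}, whose
  list is $P\succ c_P$.

\item For each project $P$, there are $(s-1)K-1$ {\em loyal} agents, who
  list only $c_P$.
\end{itemize}
No agent lists any other good.  Observe that the projects listed by
$B_P$, and their positions, depend only on the site of $P$.

\subsection{Finding a Project with Large Demand}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $O$ be a feasible menu for which (a) fails.  We call the goods of
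$O$ {\em open}, and we let $k$ be the number of open projects.  We will
construct a project $P^*$ as in (b).

\begin{claim}\label{clm:guard}
For every project $P$, exactly one of $P$ and $c_P$ is open.
\end{claim}

\begin{proof}
The loyal agents of $P$ and the agents of $B_P$ rank $c_P$ first, and
there are $sK-1$ of them in total.  The only other agents who list $c_P$
are the defectors of $P$.  If $P$ is open, then $d(c_P,O)=sK-1$, so
$c_P$ is not open, by feasibility.  If $P$ is not open, then
\[
d(c_P,O)=sK-1+(q-2)K\geq(s+q-3)K,
\]
so $c_P$ is open, because (a) fails.
\end{proof}

\begin{claim}\label{clm:few}
$k\leq m$.
\end{claim}

\begin{proof}
If $P$ is not open, then by Claim \ref{clm:guard}, the agents of $B_P$
and the defectors of $P$ all use $c_P$.  Loyal agents never use a
project.  Hence, every user of a project is in the base, or is a
defector of an open project, or belongs to $B_P$ for an open project
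$P$.  Each open project has at least $qK$ users, and each agent uses at
most one good.  Therefore,
\[
kqK\leq mK+k(q-2)K+kK,
\]
which simplifies to $k\leq m$.
\end{proof}

Let $Y$ be the set of sites of the open projects.  By Claim
\ref{clm:few}, we have $|Y|\leq m$, so $D[Y]$ is acyclic by Lemma
\ref{lem:digraph}(i).  Write $Y=\{y_1,\ldots,y_h\}$ so that every arc of
$D[Y]$ goes from a smaller index to a larger one.  Let $k_i$ be the
number of open projects with site $y_i$.  Set $\sigma_0:=0$ and
$\sigma_i:=k_1+\dots+k_i$, so that $\sigma_h=k$.

\begin{claim}\label{clm:order}
At most $\sigma_{i-1}$ open projects $Q$ satisfy $y_i\in Z_Q$.
\end{claim}

\begin{proof}
Such a project has $x_Q\in Y$ and $y_i\in N^+(x_Q)$.  So its site is one
of $y_1,\ldots,y_{i-1}$.
\end{proof}

Now we choose the positions of $P^*$.  Define
\[
X_*:=\{\pi_Q(*) : Q\text{ is an open project}\},\qquad
X_i:=\{\pi_Q(y_i) : Q\text{ is an open project and }y_i\in Z_Q\}.
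\]
We have $|X_*|\leq k\leq m$, and Claim \ref{clm:order} gives
$|X_i|\leq\sigma_{i-1}\leq m$.  Apply Lemma \ref{lem:circle} to $X_*$
with the bound $k$, and to each $X_i$ with the bound $\sigma_{i-1}$.
Call the resulting positions $a_*$ and $a_i$.

By Lemma \ref{lem:digraph}(ii), the set $Y$ has a common in-neighbor
$x$.  Let $P^*:=(x,Y,\pi)$, where $\pi(*)=a_*$ and $\pi(y_i)=a_i$.  This
triple is a project.  Since $D$ has no loops, we have $x\notin Y$, so
$P^*$ is not open.

It remains to count the agents $v$ with $P^*\succ_v O$.  By the choice
of $a_*$, each of the $m$ circles of the base contains at least
$\frac{K}{k+1}$ of them.  Next, let $P$ be an open project with site
$y_i$.  The agents of $B_P$ list $P^*$, at position $a_i$.  Their guard
$c_P$ is not open, by Claim \ref{clm:guard}, so every open good that
they list is a project with position in $X_i$.  By the choice of $a_i$,
at least $\frac{K}{\sigma_{i-1}+1}$ of them satisfy $P^*\succ_v O$.  All
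of these circles are disjoint, so
\begin{equation}\label{eq:demand}
\frac{d(P^*,O)}{K}\geq\frac{m}{k+1}
+\sum_{i=1}^h\frac{k_i}{\sigma_{i-1}+1}.
\end{equation}
The sum is at least a harmonic number, since
\[
\sum_{i=1}^h\frac{k_i}{\sigma_{i-1}+1}
\geq\sum_{i=1}^h\ \sum_{r=\sigma_{i-1}+1}^{\sigma_i}\frac1r
=\sum_{r=1}^k\frac1r\geq\ln(k+1).
\]
(This includes the case $k=0$, in which the sums are empty.)  Finally,
we apply the inequality $w\geq 1+\ln w$ with $w=\frac m{k+1}$.  Together
with \eqref{eq:demand}, it gives
\[
\frac{d(P^*,O)}{K}\geq 1+\ln\frac{m}{k+1}+\ln(k+1)=1+\ln m>Rq.
\]
Thus, (b) holds.
\end{proof}

\subsection{Choosing the Quotas}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $R=\lceil\rho\rceil$, $s=2$ and
$q=2R+1$.  Then $(s+q-3)K=R\cdot sK$.  So every feasible menu omits a
good whose demand is at least $R$ times its quota, and there is no
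$\rho$-stable menu.  Since $\ln m=O(\rho^2)$, the number of goods is at
most $\exp\exp\exp(O(\rho^2))$.

To make the lists complete, add a good $z$ with quota $sK$, and add
$RsK$ agents with complete lists that begin with $z$.  Each old agent
appends $z$ to her list, followed by all the remaining goods in any
order.  A $\rho$-stable menu $O$ of the new instance must contain $z$,
because of the new agents.  Then no agent counts towards the demand for
a good that she ranks below $z$.  So each old good has the same demand
as it has under $O\setminus\{z\}$ in the old instance.  Hence,
$O\setminus\{z\}$ is $\rho$-stable in the old instance, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
For the lower bound, let $1\leq\rho<\lambda+1$.  Choose an integer
$s\geq 2$ with $\lambda+1-\frac4s\geq\rho$, and set
$q=\lfloor\lambda s\rfloor\geq s$ and $R=\lceil\rho\rceil$.  The
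instance from Theorem \ref{thm:general} has spread $q/s\leq\lambda$.
Moreover,
\[
(s+q-3)K\geq(s+\lambda s-4)K\geq\rho\cdot sK
\quad\text{and}\quad RqK\geq\rho\cdot qK.
\]
So this instance has no $\rho$-stable menu.

For the upper bound, we may assume that $\rho^*(1)$ is finite.  Let
$\rho>\rho^*(1)$, and consider an instance with spread at most $\lambda$
and largest quota $T$.  After raising every quota to $T$, we can find a
$\rho$-stable menu $O$.  This menu is feasible for the original quotas,
and $d(j,O)<\rho T\leq\lambda\rho\,t_j$ for every $j\notin O$.
\end{proof}

\section{Stable Lotteries via Fixed Points}\label{sec:lottery}

In this section, we prove Theorem \ref{thm:lottery}.  As in the work on
undominated committees in \cite{SNL26} (see also \cite{CRW26}), each
agent evaluates a good by its quantile in a lottery, and the lottery is
chosen as a fixed point.  To obtain feasibility, we let the lottery range
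over whole menus, each of which maximizes total utility minus cost.

\begin{proof}[Proof of Theorem \ref{thm:lottery}]
Choose $\eps\in(0,p)$ small enough that
\begin{equation}\label{eq:eps}
\frac{t_j-1+\eps}{p-\eps}<\left\lfloor\frac{t_j-1}{p}\right\rfloor+1
\qquad\text{for every good } j.
\end{equation}
Let $f:[0,1]\to[0,1]$ be a continuous nondecreasing function that equals
$0$ on $[0,p-\eps]$ and equals $1$ on $[p,1]$.

Let $\mu$ be a probability distribution on the set of all menus, and
define $r_v^\mu(j):=\Pr_{O\sim\mu}[\,j\succ_v O\,]$.  This value does
not decrease as $j$ moves up the list of $v$.  Set
$U_v^\mu(O):=f(r_v^\mu(j))$ if $v$ uses the good $j$ in the menu $O$,
and $U_v^\mu(O):=0$ if she uses no good.  Then $U_v^\mu(O)\in[0,1]$, and
adding a good to $O$ cannot decrease it.  Define
\[
\Phi(O,\mu):=\sum_v U_v^\mu(O)-\sum_{j\in O}(t_j-1+\eps).
\]
Assign to $\mu$ the set of all distributions that are supported on
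maximizers of $\Phi(\cdot,\mu)$.  This set is nonempty and convex.  The
assignment has a closed graph, since there are finitely many menus and
$\Phi$ is continuous in $\mu$.  By Kakutani's theorem \cite{Kak41},
there is a distribution $\mu$ that is supported on maximizers of
$\Phi(\cdot,\mu)$.  We fix this $\mu$ and omit it from the notation.

\begin{claim}\label{clm:feasible}
Every menu in the support of $\mu$ is feasible.
\end{claim}

\begin{proof}
Suppose that $j\in O$ has at most $t_j-1$ users.  Removing $j$ affects
only these agents, and each of them loses at most $1$.  So $\Phi$
increases by at least $\eps$, and $O$ is not a maximizer.
\end{proof}

Now fix a good $j$, and let $A:=\{v : r_v(j)\geq p\}$.  Every agent in
$A$ lists $j$.

\begin{claim}\label{clm:upper}
For every menu $O$ in the support of $\mu$, at most $t_j-1+\eps$ agents
$v\in A$ have $U_v(O)=0$.
\end{claim}

\begin{proof}
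In the menu $O\cup\{j\}$, each $v\in A$ uses $j$ or a better good, so
$U_v(O\cup\{j\})=1$.  This proves the claim when $j\in O$.  Otherwise,
adding $j$ to $O$ raises the utility of each agent in the claim by $1$
and lowers no utility.  It costs $t_j-1+\eps$, so the bound follows from
the fact that $O$ is a maximizer.
\end{proof}

\begin{claim}\label{clm:lower}
Every $v\in A$ satisfies $\Pr_{O\sim\mu}[U_v(O)=0]\geq p-\eps$.
\end{claim}

\begin{proof}
Let $j'$ be the lowest good on the list of $v$ with $r_v(j')>p-\eps$.
It exists, because $j$ has this property.  Suppose that $j'\succ_v O$.
Then either $v$ uses no good of $O$, or she uses a good $j''$ below
$j'$, in which case $r_v(j'')\leq p-\eps$.  In both cases, $U_v(O)=0$.
The event $j'\succ_v O$ has probability $r_v(j')>p-\eps$.
\end{proof}

Taking the expectation in Claim \ref{clm:upper} and applying Claim
\ref{clm:lower}, we obtain $|A|(p-\eps)\leq t_j-1+\eps$.  Since $|A|$ is
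an integer, \eqref{eq:eps} implies that $|A|\leq(t_j-1)/p$.  Together
with Claim \ref{clm:feasible}, this proves the theorem.
\end{proof}

The factor $1/p$ cannot be replaced by a constant $C\geq 1$ that is
independent of $p$.  Indeed, every lottery gives some menu probability
at least $2^{-g}$.  For $p=2^{-g}$, such a menu would be $C$-stable,
contradicting Theorem \ref{thm:main}.

\section{The Case of Equal Costs}\label{sec:equal}

Our construction uses the difference between the quotas in one place.
For Claim \ref{clm:guard}, a project needs enough defectors to take the
demand for its guard from $\rho$ times the quota to less than the quota.
For Claim \ref{clm:few}, these defectors must be too few to support the
project itself.  With equal quotas, the two requirements are compatible
only for $\rho<2$.  So the following part of the question of
\cite{FGH25} remains open.

\begin{question}
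Is $\rho^*(1)$ finite?  Equivalently, by Theorem \ref{thm:spread}, is
$\rho^*(\lambda)=\Theta(\lambda)$?
\end{question}

Theorem \ref{thm:main} restricts how a positive answer could be proved.
The arguments behind Theorems \ref{thm:jmw} and \ref{thm:lottery} work
for arbitrary costs, whereas any proof that $\rho^*(1)$ is finite must
use the assumption that the costs are comparable.

\section{Statement of AI Usage}

The new results, their proofs and the text of this paper were produced
by an AI model.

\end{document}
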